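\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\FSS}{\mathcal{FSS}}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title[Two closed subideals of $L(\ell_p,\ell_q)$]{A short proof of Schlumprecht's theorem on the closed subideals of $L(\ell_p\oplus\ell_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<2<q<\infty$. Schlumprecht proved that the inclusions $\ell_p\to\ell_2$ and $\ell_2\to\ell_q$ generate incomparable closed subideals of $L(\ell_p,\ell_q)$. We recall why these inclusions are finitely strictly singular, and then deduce the theorem from this fact, Khintchine's inequality and a change of orthonormal basis.
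\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

A complete list of the closed ideals of $L(X)$, the algebra of bounded operators on a Banach space $X$, is rarely available. The compact operators form the only non-trivial proper closed ideal when $X$ is $\ell_2$ (Calkin \cite{Cal}), and more generally when $X$ is $c_0$ or $\ell_p$, $1\le p<\infty$ (Gohberg, Markus and Feldman \cite{GMF}). The sum of two such spaces behaves very differently. For $p<q$ the algebra $L(\ell_p\oplus\ell_q)$ has two maximal ideals, and the study of the remaining closed ideals reduces to that of the closed subideals of $L(\ell_p,\ell_q)$ \cite[Theorem 5.3.2]{Pi}.

Let $1<p<2<q<\infty$. After work of Milman \cite{Mi} and of Sari, Schlumprecht, Tomczak-Jaegermann and Troitsky \cite{SSTT}, four non-trivial proper closed subideals of $L(\ell_p,\ell_q)$ were known. Schlumprecht \cite[Theorem 3.1]{Sch} obtained seven, by showing that the inclusions $\ell_p\to\ell_2$ and $\ell_2\to\ell_q$ generate incomparable ones. Later Schlumprecht and Zs\'ak \cite{SZ} found a continuum of closed subideals, Wallis \cite{Wa} carried their method over to other spaces, and Freeman, Schlumprecht and Zs\'ak \cite{FSZ} showed that the exact number is $2^{\mathfrak c}$.

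The proof in \cite{Sch} rests on the fact that an operator of norm one from $\ell_2(n)$ to $\ell_p$ sends most basis vectors to vectors with small coordinates \cite[Lemma 3.5 and Corollary 3.6]{Sch}. This is shown by counting the large entries in each row of the matrix, counting the rows with a large entry by a Rademacher average, and optimizing the threshold. One then passes from the supremum norm to the norm of $\ell_2$, and separates the ideals by weak$^*$ limits of functionals. The later papers, which prove much more, refine the same scheme (see \cite[Lemma 4]{SZ} and \cite[Section 2]{FSZ}).

The point of this note is that Schlumprecht's theorem needs none of these steps. Part of its statement is that both ideals consist of finitely strictly singular operators, and this easy part already yields the required estimate. Indeed, finite strict singularity produces \emph{some} orthonormal basis of $\ell_2(n)$ whose images are on average small in $\ell_2$, and the sum of the squared $\ell_2$-norms of the images is the same for \emph{every} orthonormal basis. The separating operator, and the idea of testing it on the basis vectors of Euclidean subspaces, are taken from \cite{Sch}. The estimate itself is also known in another context (see Remark \ref{R:credit}). Our contribution is only the shorter route to the theorem.

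Section \ref{S:2} reviews the earlier ideals and proves Milman's result on finite strict singularity. The theorem is stated and proved in Section \ref{S:3}. Apart from elementary facts, the proof quotes only the upper Khintchine inequality.

We close the introduction with notation. Scalars may be real or complex. A \emph{subideal} of $L(X,Y)$ is a linear subspace which is stable under composition with elements of $L(Y)$ on the left and of $L(X)$ on the right. An operator $T\colon X\to Y$ is \emph{finitely strictly singular} if for each $\vp>0$ there is a $k$ such that every $k$-dimensional subspace of $X$ contains a unit vector $x$ with $\|Tx\|\le\vp$. This property passes to norm limits and to compositions with bounded operators. Inside $L(\ell_p,\ell_q)$ we write $\cK$ for the compact operators, $\FSS$ for the finitely strictly singular ones, and $\cJ^{\ell_2}$ for the closure of those which factor through $\ell_2$.

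For $r<s$ let $I(r,s)\colon\ell_r\to\ell_s$ be the inclusion, and put
\[
\cJ^{I(r,s)}=\overline{\{A\,I(r,s)B:\ A\in L(\ell_s,\ell_q),\ B\in L(\ell_p,\ell_r)\}}.
\]
Two such factorizations can be added by running one through the odd and the other through the even coordinates, so $\cJ^{I(r,s)}$ is a closed subideal. The $n$-dimensional Euclidean space is $\ell_2(n)$, with unit vector basis $(e_i)_{i=1}^n$. The exponent conjugate to $r$ is $r'$, and adjoints refer to the bilinear pairing $\langle x,y\rangle=\sum_jx(j)y(j)$.

\section{Review of the earlier subideals of $L(\ell_p,\ell_q)$}\label{S:2}

For $1<p<2<q<\infty$ the results of \cite{Mi} and \cite{SSTT} give
\begin{equation}\label{E:known}
\cK\ \subsetneq\ \cJ^{I(p,q)}\ \subset\ \FSS\cap\cJ^{\ell_2}\ \subsetneq\
\left\{\begin{matrix}\FSS\\[2pt] \cJ^{\ell_2}\end{matrix}\right\}
\ \subsetneq\ L(\ell_p,\ell_q),
\end{equation}
where the two ideals in braces are incomparable. Whether the second inclusion is strict was left open in \cite{SSTT}. Of these results we need only the following one, due to Milman \cite{Mi} (see also \cite[Proposition 3.3 and Lemma 3.4]{SSTT}). We include the standard proof by extreme points (cf.\ \cite[Section 11.11]{Pi}).

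\begin{prop}\label{P:Milman}
Let $1\le r<s<\infty$ and $k\in\N$. Every $k$-dimensional subspace $E$ of $\ell_r$ contains a vector $y\ne0$ with
\[
\|y\|_s\le k^{1/s-1/r}\|y\|_r.
\]
In particular, $I(r,s)$ is finitely strictly singular.
\end{prop}

\begin{proof}
Let $y$ be an extreme point of the compact convex set $\{z\in E:\|z\|_\infty\le1\}$, and let $M=\{j:|y(j)|=1\}$. Since $y\in c_0$, we have $\sup_{j\notin M}|y(j)|<1$. If $|M|<k$, then some non-zero $z\in E$ vanishes on $M$, and $\|y\pm tz\|_\infty\le1$ for small $t>0$, contrary to the choice of $y$. Hence $\|y\|_r^r\ge k$. Also $\|y\|_s^s\le\|y\|_r^r$, because $\|y\|_\infty\le1$. Therefore
\[
\|y\|_s/\|y\|_r\le\big(\|y\|_r^r\big)^{1/s-1/r}\le k^{1/s-1/r}.\qedhere
\]
\end{proof}

\section{Two incomparable closed ideals of $L(\ell_p,\ell_q)$}\label{S:3}

\begin{thm}[Schlumprecht]\label{T:main}
For $1<p<2<q<\infty$, the closed subideals $\cJ^{I(p,2)}$ and $\cJ^{I(2,q)}$ are contained in $\FSS\cap\cJ^{\ell_2}$, and neither of them contains the other.
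\end{thm}

Both ideals contain $\cJ^{I(p,q)}$, since $I(p,q)=I(2,q)I(p,2)$. The theorem therefore refines the second inclusion of \eqref{E:known} to
\[
\cJ^{I(p,q)}\ \subsetneq\
\left\{\begin{matrix}\cJ^{I(p,2)}\\[2pt] \cJ^{I(2,q)}\end{matrix}\right\}
\ \subsetneq\ \FSS\cap\cJ^{\ell_2},
\]
which accounts for the seven ideals mentioned in the introduction.

For the proof let $\Omega_n=\{-1,1\}^n$, and for $1<r<\infty$ define
\[
R_{r,n}\colon\ell_2(n)\to\ell_r(\Omega_n),\qquad
(R_{r,n}a)(\omega)=2^{-n/r}\sum_{i=1}^na_i\omega_i.
\]
The upper Khintchine inequality \cite[Theorem 2.b.3]{LT} states that
\[
K_r:=\sup_n\|R_{r,n}\|<\infty.
\]
From $2^{-n}\sum_\omega\omega_i\omega_j=\delta_{ij}$ we obtain
\begin{equation}\label{E:biorth}
R_{r',n}^*R_{r,n}=\mathrm{Id}_{\ell_2(n)}
\end{equation}
and, by H\"older's inequality, $K_r=1$ for $r\le2$.

\begin{proof}[Proof of Theorem \ref{T:main}]
The operators $I(p,2)$ and $I(2,q)$ factor through $\ell_2$, and they are finitely strictly singular by Proposition \ref{P:Milman}. So both ideals lie in $\FSS\cap\cJ^{\ell_2}$.

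Since $p<2$, the operator
\[
D\colon\ell_p=\Big(\bigoplus_{n=1}^\infty\ell_p(\Omega_n)\Big)_p\to
\Big(\bigoplus_{n=1}^\infty\ell_2(n)\Big)_2=\ell_2,\qquad
(x_n)\mapsto(R_{p',n}^*x_n),
\]
has norm at most $K_{p'}$. Put $S=I(2,q)D\in\cJ^{I(2,q)}$. Let $R_n\colon\ell_2(n)\to\ell_p$ be $R_{p,n}$ followed by the inclusion of the $n$th summand. By \eqref{E:biorth}, each $DR_ne_i$ is a member of the unit vector basis of $\ell_2$. Thus
\begin{equation}\label{E:S}
\|R_n\|\le1\qquad\text{and}\qquad\|SR_ne_i\|_q=1\quad\text{for }1\le i\le n.
\end{equation}
The next lemma will show that \eqref{E:S} keeps $S$ away from $\cJ^{I(p,2)}$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{lem}\label{L:HS}
If $1<p<2$, then every operator $V\colon\ell_2(n)\to\ell_p$ satisfies
\[
\sum_{i=1}^n\|Ve_i\|_2^2\le\|V\|^2\sum_{k=1}^nk^{1-2/p}.
\]
\end{lem}

\begin{proof}
Every $k$-dimensional subspace $F$ of $\ell_2(n)$ contains a unit vector $u$ with $\|Vu\|_2\le k^{1/2-1/p}\|V\|$. Indeed, either $V$ vanishes at a unit vector of $F$, or $V(F)$ is $k$-dimensional and Proposition \ref{P:Milman} applies. Choose such vectors $u_n,u_{n-1},\dots,u_1$ in turn, taking $u_k$ from the $k$-dimensional space $\{u_{k+1},\dots,u_n\}^\perp$. They form an orthonormal basis of $\ell_2(n)$. Parseval's identity, applied to each row of the matrix of $V$, gives
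\[
\sum_{i=1}^n\|Ve_i\|_2^2=\sum_{k=1}^n\|Vu_k\|_2^2\le\|V\|^2\sum_{k=1}^nk^{1-2/p}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}]
Let $W=A\,I(p,2)B$, where $A\in L(\ell_2,\ell_q)$ and $B\in L(\ell_p)$. By \eqref{E:S}, for all $1\le i\le n$,
\[
1=\|SR_ne_i\|_q\le\|S-W\|+\|A\|\,\|BR_ne_i\|_2.
\]
Lemma \ref{L:HS}, applied to $V=BR_n$, shows that
\[
\min_{i\le n}\|BR_ne_i\|_2^2\le\frac{\|B\|^2}{n}\sum_{k=1}^nk^{1-2/p}\longrightarrow0\qquad(n\to\infty),
\]
because $p<2$. Hence $\|S-W\|\ge1$ for every such $W$, and so $S\in\cJ^{I(2,q)}\setminus\cJ^{I(p,2)}$.

The other half follows by duality. Since $1<q'<2<p'<\infty$, what we have just proved gives an operator $\tilde S\colon\ell_{q'}\to\ell_{p'}$ which factors through $I(2,p')$ and has distance at least $1$ from every operator factoring through $I(q',2)$. Its adjoint $T=\tilde S^*\colon\ell_p\to\ell_q$ factors through $I(2,p')^*=I(p,2)$. If $W\in L(\ell_p,\ell_q)$ factors through $I(2,q)$, then $W^*$ factors through $I(q',2)$, whence $\|T-W\|=\|\tilde S-W^*\|\ge1$. Thus $T\in\cJ^{I(p,2)}\setminus\cJ^{I(2,q)}$.
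\end{proof}

\begin{remark}\label{R:credit}
Lemma \ref{L:HS} is not a new inequality. Up to a constant it also follows from the theorem of Bennett \cite{Be} and Carl \cite{Car} that $I(p,2)$ is absolutely $(r,2)$-summing for $1/r=1/p-1/2$. The choice of the basis $(u_k)$ is the usual min-max argument by which the Bernstein numbers of an operator between Hilbert spaces are identified with its singular values (cf.\ \cite[Chapter 11]{Pi}). Neither result is needed above.
\end{remark}

\begin{remark}
The same proof shows that $\|S-AC\|\ge1$ for every $A\in L(\ell_2,\ell_q)$ and \emph{every} finitely strictly singular $C\colon\ell_p\to\ell_2$. Indeed, there are numbers $b_k\to0$ such that each $k$-dimensional subspace of $\ell_p$ contains a unit vector $x$ with $\|Cx\|_2\le b_k$. The argument of Lemma \ref{L:HS} then gives $\sum_{i\le n}\|CR_ne_i\|_2^2\le\sum_{k\le n}b_k^2=o(n)$, and we conclude from \eqref{E:S} as before.
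\end{remark}

\end{document}
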